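\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{Exact velocity and attainable limit of magnetophoresis of neutral particles in AC electric field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A neutral particle whose friction depends on its height or polarisation drifts along a surface in crossed DC magnetic and AC electric fields. The velocity of this drift has been known at zero temperature and in the lowest order, $HE^2$. We derive an exact formula for it at arbitrary temperature, fields and anharmonicity. We then find the largest velocity possible at a given absorbed power and load. This limit depends only on the magnetic field and three friction coefficients, and we show that it can be approached at every temperature and every magnetic field. At a given electric amplitude and small $H$ the largest velocity is proportional to $HE$, and a purely harmonic field can give $90\%$ of it. Numerical estimates for adsorbed molecules are discussed.
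\end{abstract}
\maketitle

Directed motion under a force with zero time average occurs in many nonlinear systems \cite{rei,fla}. It needs no periodic potential if the friction changes in step with the force \cite{sak}. For a neutral particle a suitable force is the Lorentz force on its time-dependent dipole moment, which has been observed in gases \cite{rik}.

Ovchinnikov \cite{ov1} combined these two ingredients for a particle on a metal, with a magnetic field $H$ along the surface and an electric field $E_0\cos\omega t$ normal to it. His main result, Eq.~(16) of \cite{ov1}, is a mean velocity $\bar v\propto HE_0^2$ with a resonance at the vibration frequency of the particle. Later he gave a corrected frequency dependence, which changes sign near the resonance, and a smaller numerical estimate \cite{ov2}. Both formulas hold at zero temperature and in the lowest order in the fields. To our knowledge the theory has not been taken further. General bounds on currents in terms of dissipation \cite{shi,dec,lei} apply beyond this regime. They give $\bar v^2\le P/\nu_-$, where $P$ is the absorbed power and $\nu_-$ is the smallest friction coefficient. However, this bound does not contain $H$ and remains finite when the effect is absent.

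In this paper we obtain an exact expression for $\bar v$, Eq.~(\ref{exact}), and determine how large $\bar v$ can be. Let the friction along the surface lie between $\nu_-$ and $\nu_+$, and let a changing dipole moment $d$ dissipate at least $\gamma\dot d^2$. Our main result is
\begin{equation}
|\bar v|\le\Lambda\sqrt P,\qquad
\Lambda=\sqrt{\frac{\gamma c^2}{H^2}+\frac1{\nu_-}}-\sqrt{\frac{\gamma c^2}{H^2}+\frac1{\nu_+}}\,,
\label{main}
\end{equation}
where $c$ is the speed of light. It holds for any potential, waveform, amplitude and temperature. At no temperature and no magnetic field can $\Lambda$ be replaced by a smaller number.

Consider a particle of mass $m$ on a flat surface. The magnetic field is directed along $y$. The electric field $E(t)$ is directed along the normal $z$ and has period $t_0$. Let $v$ be the velocity of the centre of mass along $x$. The other coordinates, such as the height and the polarisation, form a vector $q$, with velocity $u=\dot q$ and momentum $p=Mu$. The mass matrix $M$ is constant. The potential $W(q)$ and the normal dipole moment $d(q)$ are arbitrary smooth functions. With $b=H/c$ and $\nabla=\nabla_q$, the equations of motion are
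\begin{align}
m\dot v&=b\dot d-\nu(q)v-f+\xi_0,\label{ev}\\
\dot p&=-\nabla W+(E-bv)\nabla d-\Gamma(q)u+\xi .\label{ep}
\end{align}
Here $f$ is a constant load, and $\xi_0$, $\xi$ are independent thermal white noises of intensities $2T\nu$ and $2T\Gamma$. The friction matrix $\Gamma$ is symmetric and positive, and
\begin{equation}
\nu_-\le\nu(q)\le\nu_+,\qquad u\cdot\Gamma u\ge\gamma\,(u\cdot\nabla d)^2\quad\text{for all }q,u .
\label{fr}
\end{equation}
The model of \cite{ov1} corresponds to $q=(z,d)$, $T=f=0$ and $\gamma=\nu_-/e^2$. We have added the noise and the term $-bv\nabla d$, without which the magnetic field would do work.

Angular brackets denote the average over the ensemble and over the period, so that $\bar v=\av v$ and $P=\av{E\dot d}$. As usual, we assume that a periodic steady state exists, and that its density $\rho(q,p,v,t)$ is smooth, positive and decays fast enough for the integrations by parts below. It obeys the Kramers equation
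\begin{equation}
\partial_t\rho+u\cdot\nabla\rho+[-\nabla W+(E-bv)\nabla d]\cdot\nabla_p\rho+\frac{b\dot d-f}{m}\partial_v\rho
=\frac1m\partial_v(\nu\tilde v\rho)+\nabla_p\cdot(\Gamma\tilde u\rho),
\label{kr}
\end{equation}
where $\tilde v=v+(T/m)\partial_v\ln\rho$ and $\tilde u=u+T\nabla_p\ln\rho$. We shall also need the reduced density $n(q,p,t)=\int\rho\,dv$ and the conditional means
\begin{equation}
V=\frac1n\int\tilde v\rho\,dv=\frac1n\int v\rho\,dv,\qquad
w=\frac1n\int\tilde u\rho\,dv=u+T\nabla_p\ln n,\qquad D=w\cdot\nabla d .
\label{VD}
\end{equation}
The function $D$ is the irreversible part of the rate of change of the dipole moment. At each instant its ensemble mean equals that of $\dot d$, and in equilibrium it vanishes identically.

We begin with the velocity itself. Let $L$ be the backward Kramers operator of Eq.~(\ref{ep}) at $b=0$. Define
\begin{equation}
\tau(q,p,t)=\int_0^\infty dt'\;{\sf E}\exp\Bigl[-\frac1m\int_t^{t+t'}\nu(q(t''))\,dt''\Bigr],
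\label{tau}
\end{equation}
where ${\sf E}$ averages over the solutions of that equation which start from $(q,p)$ at time $t$. This is the mean time for which the particle glides after a tangential kick. It is periodic in $t$, lies between $m/\nu_+$ and $m/\nu_-$, and satisfies the Feynman--Kac equation $(\partial_t+L)\tau=\nu\tau/m-1$. Now follow the product $v\tau$ along the full dynamics (\ref{ev}), (\ref{ep}). Since the two noises are independent, its mean rate of change is the average of
\[
v\Bigl(\frac{\nu\tau}m-1\Bigr)-bv^2\nabla d\cdot\nabla_p\tau+\frac\tau m\,(b\dot d-\nu v-f).
\]
The terms with $\nu$ cancel, and the average over a period is zero. Hence, exactly,
\begin{equation}
\bar v=\frac{H}{mc}\bigl\langle\tau\dot d-mv^2\,\nabla d\cdot\nabla_p\tau\bigr\rangle-\frac fm\av\tau .
\label{exact}
\end{equation}

Put $f=0$. Then $\bar v$ is odd in $H$, because the equations are invariant under $v\to-v$, $H\to-H$. At $H=0$, Eq.~(\ref{kr}) is solved by $n$ times the Maxwell distribution of $v$. So to first order we may replace $mv^2$ by $T$. An integration by parts gives
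\begin{equation}
\bar v=\frac{H}{mc}\bigl\langle\tau\dot d-T\,\nabla d\cdot\nabla_p\tau\bigr\rangle_0+O(H^3)
=\frac{H}{mc}\av{\tau D}_0+O(H^3),
\label{lin}
\end{equation}
where the subscript means $H=0$. This is the coefficient of $H$ at any temperature and any electric field. The term proportional to $T$ comes from the reaction $-bv\nabla d$. That reaction is negligible at $T=0$, but at $T>0$ it contributes in the first order in $H$, and it is what cancels the drift in equilibrium. If $W$ is quadratic, $d$ is linear and $\Gamma$ is constant, then at $H=0$ the density $n$ is the Gibbs distribution centred on the noiseless periodic trajectory $q_*(t)$. In this case $D=\dot d_*(t)$, and (\ref{lin}) is a Gaussian average for any function $\nu(q)$.

The known result is the limit of (\ref{lin}) at $T=0$ and small $E_0$. Following \cite{ov1}, take $d=\alpha E_0\cos\omega t$, $\nu=\nu_0(1+\alpha_1z/z_{eq})$ and $m\ddot z+\nu_0\dot z+m\omega_p^2z=-\beta d$. Along the trajectory $\dot\tau=\nu\tau/m-1$. The complex amplitudes of oscillation are therefore related by $\tau_\omega=-m\nu_\omega/[\nu_0(\nu_0-im\omega)]$, and we get
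\begin{equation}
\bar v=-\frac{\alpha^2HE_0^2\omega^2\alpha_1\beta}{2cz_{eq}[m^2(\omega_p^2-\omega^2)^2+\nu_0^2\omega^2]}
\Bigl(1-\frac{m^2\omega_p^2}{m^2\omega^2+\nu_0^2}\Bigr).
\end{equation}
The first factor is Eq.~(16) of \cite{ov1}. The whole expression has the frequency dependence of Eq.~(83) of \cite{ov2}.

We now derive the limit (\ref{main}), with no expansion in the fields. The idea is to write the balance of energy and entropy both for the whole particle and for a subsystem, as is done in the thermodynamics of coupled systems \cite{hor,her}. Suppose that a periodic density $\varrho$ of coordinates $Q$ and momenta $\Pi$ evolves by a flow that conserves phase volume, plus a term $\nabla_\Pi\cdot(R\varrho)$ with an arbitrary force field $R$. The mean energy gains the input power and loses $\av{R\cdot\dot Q}$. The entropy $-\int\varrho\ln\varrho$ changes at the rate $\av{R\cdot\nabla_\Pi\ln\varrho}$. Both quantities return to their initial values after a period, so
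\begin{equation}
\text{input power}=\bigl\langle R\cdot(\dot Q+T\nabla_\Pi\ln\varrho)\bigr\rangle .
\label{bal}
\end{equation}
For Eq.~(\ref{kr}) this reads
\begin{equation}
P-f\bar v=\av{\nu\tilde v^2}+\av{\tilde u\cdot\Gamma\tilde u}\ \ge\ \av{\nu V^2}+\av{w\cdot\Gamma w}.
\label{full}
\end{equation}
The inequality holds because taking a conditional mean cannot increase the average of a positive quadratic form. Next, integration of (\ref{kr}) over $v$ gives
\[
\partial_tn+u\cdot\nabla n+(-\nabla W+E\nabla d)\cdot\nabla_pn=\nabla_p\cdot[(\Gamma w+bV\nabla d)\,n].
\]
Applied to this equation, (\ref{bal}) gives the identity
\begin{equation}
P=\av{w\cdot\Gamma w}+b\av{VD}.
\label{red}
\end{equation}
From (\ref{full}), (\ref{red}) and (\ref{fr}) we find
\begin{equation}
b\av{VD}\ge\av{\nu V^2}+f\bar v,\qquad P\ge\gamma\av{D^2}+b\av{VD}.
\label{two}
\end{equation}
Periodicity and the average of (\ref{ev}) supply two more relations,
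\begin{equation}
\av D=0,\qquad\av{\nu V}=-f .
\label{zero}
\end{equation}
The temperature has dropped out of (\ref{two}) and (\ref{zero}). At $T=0$ the same relations hold for time averages along any bounded trajectory, with $V=v$ and $D=\dot d$.

The rest is algebra. Take $H\ne0$ and $\bar v,f\ge0$, not both zero. Denote
\[
\mu_1=1/\nu_+,\quad\mu_2=1/\nu_-,\quad g=\gamma/b^2,\quad r_i=\sqrt{g+\mu_i},\quad F=\nu V,
\]
so that $\Lambda=r_2-r_1$. Let $\sigma^2$ be the variance of $V$. It is positive, since a constant $V$ would contradict $\av{\nu V}=-f$. Define $Y>0$ and $s$ by
\begin{equation}
\sigma Y=\av{VF}+f\bar v=\av{(V-\bar v)(F+f)},\qquad s=\sigma+gY .
\label{Y}
\end{equation}
The Cauchy--Schwarz inequality gives $\av{F^2}\ge f^2+Y^2$. Since $\av D=0$, it also gives $b\av{VD}\le|b|\sigma\av{D^2}^{1/2}$. The first relation in (\ref{two}) then implies $\av{D^2}\ge Y^2/b^2$, and the second becomes
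\begin{equation}
P\ge gY^2+\sigma Y=sY .
\label{PsY}
\end{equation}
The limits on the friction mean that $(V-\mu_1F)(\mu_2F-V)\ge0$ at every point. Averaging such a product is a classical way to reverse the Cauchy--Schwarz inequality \cite{dia}. Here it gives
\[
(\mu_1+\mu_2)(\sigma Y-f\bar v)\ge\bar v^2+\sigma^2+\mu_1\mu_2(f^2+Y^2),
\]
which can be rearranged as
\begin{equation}
(\bar v+\mu_1f)(\bar v+\mu_2f)\le(\sigma-\mu_1Y)(\mu_2Y-\sigma)
=(s-r_1^2Y)(r_2^2Y-s)=\Lambda^2sY-(s-r_1r_2Y)^2 .
\label{chain}
\end{equation}
Together with (\ref{PsY}) this proves
\begin{equation}
\Bigl(\bar v+\frac f{\nu_+}\Bigr)\Bigl(\bar v+\frac f{\nu_-}\Bigr)\le\Lambda^2P .
\label{load}
\end{equation}
At $f=0$ the sign of $\bar v$ is immaterial, and we arrive at (\ref{main}).

Let us show that equality in (\ref{load}) can be approached for any given $T$, $b>0$, $\gamma$, $\nu_-<\nu_+$ and any such pair $\bar v,f$. We first describe an ideal cycle of two strokes. During a fraction $\phi$ of the period, $\nu=\nu_-$ and $bD=A/\phi$. During the remainder, $\nu=\nu_+$ and $bD=-A/(1-\phi)$. In both strokes $F=\nu V=bD-f$. The mean velocity is
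\[
\bar v=A(\mu_2-\mu_1)-f[\phi\mu_2+(1-\phi)\mu_1],
\]
which fixes $A$ as a positive continuous function of $\phi\in[0,1]$. The cycle consumes the power $P_0=f\bar v+\av{\nu V^2}+\gamma\av{D^2}$.

Now $V$ and $F$ take two values only, and $(V-\mu_1F)(\mu_2F-V)=0$ in both strokes. Therefore (\ref{chain}) is an equality and $P_0=sY$. The ratio $\sigma/Y$ equals the jump of $V$ divided by the jump of $F$, whence
\[
s/Y=(1-\phi)r_2^2+\phi r_1^2-f(\mu_2-\mu_1)\phi(1-\phi)/A .
\]
As $\phi$ goes from $0$ to $1$, this passes continuously from $r_2^2$ to $r_1^2$. So it equals $r_1r_2$ at some $\phi$, which for $f=0$ is $r_2/(r_1+r_2)$. With this choice the ideal cycle satisfies (\ref{load}) with equality.

It remains to realise the cycle by Eqs.~(\ref{ev}), (\ref{ep}) in the presence of noise. Two coordinates $q=(d,z)$ suffice, as in \cite{ov1}. Give them masses $m_d$, $m$ and constant frictions $\gamma$, $\gamma_z$, and take
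\begin{equation}
W=\frac{d^2}{2\alpha}+\frac{k\zeta^2}2,\qquad\zeta=z-\epsilon d,\qquad k=k_0\epsilon^3,\qquad\nu=\nu(\zeta).
\label{model}
\end{equation}
Here $\epsilon$ is a small parameter. The fixed smooth function $\nu(\zeta)$ rises from $\nu_-$ at $\zeta\le-\ell$ to $\nu_+$ at $\zeta\ge\ell$. The height lags behind the dipole moment, so the friction records the sign of $\dot d$.

Let $\dot d_*(t)$ and $\nu_*(t)$ follow the values of $D$ and $\nu$ in the ideal cycle, with the jumps smoothed over a fixed time and $\dot d_*$ of zero mean. Let $v_*$ and $z_*$ be the periodic solutions of
\[
m\dot v_*=b\dot d_*-\nu_*v_*-f,\qquad m\ddot z_*+\gamma_z\dot z_*+k\zeta_*=0,
\]
and apply the field
\[
E(t)=m_d\ddot d_*+\gamma\dot d_*+d_*/\alpha-\epsilon k\zeta_*+bv_* .
\]
Let $t_0\to\infty$ at fixed $\epsilon$. These stable linear equations keep $v_*$, $\dot z_*$ and $\zeta_*$ bounded, with a bound on $v_*$ that does not depend on $\epsilon$. Outside a vanishing fraction of the period, $v_*$ tends to the ideal value $V$, while $\dot z_*\to\epsilon\dot d_*$ and $\zeta_*\to-\epsilon\gamma_z\dot d_*/k$. Thus $|\zeta_*|$ is of order $\epsilon^{-2}$, and its sign is such that $\nu(\zeta_*)=\nu_*$.

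The deviations $\delta v=v-v_*$ and $\delta q=q-q_*$ obey (\ref{ev}), (\ref{ep}) with $E=0$ and with $f$ replaced by $\Delta v_*$, where $\Delta=\nu(\zeta)-\nu_*(t)$. Their energy balance and virial theorem are
\begin{align*}
\av{\nu\,\delta v^2}+\gamma\av{\delta\dot d^2}+\gamma_z\av{\delta\dot z^2}
&=T\Bigl(\frac{\av\nu}m+\frac\gamma{m_d}+\frac{\gamma_z}m\Bigr)-\av{\Delta v_*\,\delta v},\\
\av{\delta d^2}/\alpha+k\av{\delta\zeta^2}
&=m_d\av{\delta\dot d^2}+m\av{\delta\dot z^2}-b\av{\delta v\,\delta d}.
\end{align*}
The first relation bounds the three mean square velocities uniformly in $\epsilon$ and $t_0$. In the second we use $|b\,\delta v\,\delta d|\le\delta d^2/\alpha+\alpha b^2\delta v^2/4$ and obtain $\av{\delta\zeta^2}=O(\epsilon^{-3})$. This is small compared with $\zeta_*^2\sim\epsilon^{-4}$. By Chebyshev's inequality, the time-averaged probability that $\Delta\ne0$ is $O(\epsilon)$ as $t_0\to\infty$.

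Finally we apply (\ref{bal}) to the deviations. The force $-\Delta v_*$ does not depend on the velocities, so its power is $-\av{\Delta v_*(\tilde v-v_*)}$, and
\[
\av{\nu(\tilde v-v_*)^2}+\av{(\tilde u-u_*)\cdot\Gamma(\tilde u-u_*)}=-\av{\Delta v_*(\tilde v-v_*)} .
\]
By the Cauchy--Schwarz inequality the left side is at most $\av{\Delta^2v_*^2}/\nu_-=O(\epsilon)$. Hence $\tilde v-v_*$ and $\tilde u-u_*$ tend to zero in mean square as $t_0\to\infty$ and then $\epsilon\to0$. The drift $\av{\tilde v}$ tends to the prescribed $\bar v$. By the equality in (\ref{full}) the power tends to $P_0$, since the motion along $z$ dissipates only $O(\epsilon^2)$. Thus (\ref{load}) gives precisely the least power, in the sense of an infimum, needed to move at velocity $\bar v$ against a load $f$.

The limit can also be expressed through the root mean square field $E_{\rm rms}$. At $f=0$, Eq.~(\ref{two}) gives $\gamma\av{D^2}\le P$, while $P=\av{ED}\le E_{\rm rms}\av{D^2}^{1/2}$. So $P\le E_{\rm rms}^2/\gamma$. Since $\Lambda\le(\mu_2-\mu_1)/(2\sqrt g)$, we obtain
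\begin{equation}
|\bar v|\le\frac{|H|E_{\rm rms}}{2c\gamma}\Bigl(\frac1{\nu_-}-\frac1{\nu_+}\Bigr).
\label{amp}
\end{equation}
No resonance can overcome this bound, and its coefficient of $H$ is the best possible. To see the latter, apply (\ref{lin}) to the particle (\ref{model}) in a square-wave or harmonic field of zero mean. At $H=0$ we have $D=\dot d_*$, and $\zeta$ is Gaussian about $\zeta_*$ with variance $T/k$, whatever the value of $\alpha$. Let $\alpha\to\infty$ and then $t_0\to\infty$. Outside a vanishing fraction of the period,
\[
\dot d_*\to E/(\gamma+\epsilon^2\gamma_z),\qquad\zeta_*\to-\epsilon\gamma_z\dot d_*/k .
\]
Now let $\epsilon\to0$. With probability tending to one, $\nu=\nu_-$ when $E>0$ and $\nu=\nu_+$ when $E<0$. The integrand of (\ref{tau}) is bounded by $e^{-\nu_-t'/m}$, so $\tau$ tends in the mean to $m/\nu_-$ and $m/\nu_+$, respectively. Therefore
\begin{equation}
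\frac{\partial\bar v}{\partial H}\Big|_{H=0}\to\frac{\av{|E|}}{2c\gamma}\Bigl(\frac1{\nu_-}-\frac1{\nu_+}\Bigr).
\end{equation}
A square wave has $\av{|E|}=E_{\rm rms}$ and saturates (\ref{amp}). The field $E_0\cos\omega t$ gives the fraction $2\sqrt2/\pi\approx0.90$ of it. In this regime the friction is switched completely in each period, and the drift is linear in $E_0$ rather than quadratic.

The same method covers the other mechanism considered in \cite{ov1}, which relies on a periodic potential $U(x)$ along the surface. Add the force $-U'(x)$ to (\ref{ev}), and let $\nu\ge\nu_-$ depend on $x$ as well. Define $n$, $V$ and $w$ by integrating over both $v$ and one period in $x$. Then (\ref{red}) and $\av D=0$ are unchanged, and (\ref{two}) holds with $\nu_-\av{V^2}$ in place of $\av{\nu V^2}$. For $\bar v>0$ and $f\ge0$ it forces $\sigma>0$, and we define $Y$ by $\sigma Y=\nu_-\av{V^2}+f\bar v$. The inequality (\ref{PsY}) follows as before. The definition of $Y$ can be written as $\bar v(\bar v+\mu_2f)=\sigma(\mu_2Y-\sigma)$, which is (\ref{chain}) with $\mu_1=0$. Thus (\ref{main}), (\ref{load}) and (\ref{amp}) hold for every corrugation, with $\nu_+=\infty$.

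For a numerical estimate we use the values of \cite{ov1}: $H=10^3$~G, $E_0=10^3$~V/cm and $\nu\sim e^2/(z_{eq}^3\sigma_0)$, with a metal conductivity $\sigma_0=10^4$~S/cm. Taking $z_{eq}=3$~\AA\ gives $\nu\approx10^{-12}$~g/s. If the friction does not fall below this value, (\ref{amp}) gives $|\bar v|\lesssim10^{-2}$~cm/s at any frequency and temperature. This excludes the few centimetres per second suggested in \cite{ov1}, and is consistent with the value $10^{-3}$~cm/s that follows from Eq.~(85) of \cite{ov2}. For the same parameters $\Lambda\sqrt{\nu_-}\le eH/(2c\nu_-)\approx10^{-5}$. The limit (\ref{main}) on the velocity is then five orders of magnitude below the general bound $\sqrt{P/\nu_-}$.

For a nano-size sphere of radius $R_0$ and conductivity $\sigma_p$, the Joule heat is least when the current is uniform, so one may take $\gamma=3/(4\pi R_0^3\sigma_p)$. With Stokes friction $\nu_-=6\pi\eta R_0$, the limit (\ref{amp}) is at most $\sigma_p|H|E_{\rm rms}R_0^2/(9c\eta)$, which favours large particles. For a dilute adsorbed layer the surface current is $\bar v$ times the surface density. According to (\ref{load}), such a layer can be pumped against a force of at most $\Lambda\sqrt{\nu_-\nu_+P}$ per particle.

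These results concern classical motion with friction that has no memory. They do not cover a potential that couples $x$ directly to $q$, or friction terms that mix $v$ with $u$. The particle (\ref{model}) is an idealisation, and we do not claim that a particular adsorbate reaches the limit. Within the model, the main obstacle to observation named in \cite{ov1}, the heating of the sample, is now quantified: a drift $\bar v$ releases at least $\bar v^2/\Lambda^2$ of heat per particle per unit time, and no choice of potential or waveform can reduce it.

\end{document}
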